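\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand\qedsymbol{$\blacksquare$}
\newcommand{\bX}{\mathbf X}
\newcommand{\bT}{\mathbf T}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bU}{\mathbf U}
\newcommand{\bP}{\mathbf P}
\newcommand{\bM}{\mathbf M}
\newcommand{\be}{\mathbf e}
\newcommand{\sC}{\mathsf C}
\newcommand{\sG}{\mathsf G}
\newcommand{\sS}{\mathsf S}

\begin{document}

\title{Optimal Pitch and Yaw Rate Constrained Dubins Paths\\ in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article studies shortest paths for a rigid body that moves forward in space at unit speed, with bounded pitch and yaw rates and zero roll rate. The Dubins problem on a sphere is the special case in which one rate is held at its bound. We show that every shortest path is a finite concatenation of straight segments and circular arcs of eight kinds. In contrast to the plane and the sphere, however, no finite list of path types contains a shortest path for all boundary conditions. Specifically, over targets reachable within length $L$, the worst-case loss from allowing only $n$ arcs is of exact order $\min\{L^3/n^2,n^{-1/2}\}$. For almost every direction and final orientation, a shortest path to a target at a large distance $D$ has on the order of $D^2$ arcs and no straight segment. The segment of a planar Dubins path is replaced by a thin corkscrew, along which the heading traces an explicit rhombus or hexagon.
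\end{abstract}

\section{Introduction}
The problem treated here comes from motion planning for aerial and underwater vehicles that cannot stop and that steer with two separate actuators, one for pitch and one for yaw. Such a vehicle is to be brought from one position and orientation to another along a path of least length. In the plane, Dubins \cite{Dub} showed that three arcs always suffice, so that a shortest path is found by comparing six candidates. Finite lists of path structures are also known for more general planar rigid bodies \cite{FB}.

Much work has gone into finding a similar list in three dimensions. Sussmann \cite{Sus} treated curves with a single bound on the curvature and no attached frame. Monroy-P\'erez \cite{MP} and Darbha et al.\ \cite{DPR} extended Dubins' list to the unit sphere, for turning radius $r=1/\sqrt2$ and $r\le 1/2$ respectively. Kumar et al.\ \cite{K1} completed the treatment of abnormal extremals and obtained longer lists for $r\le\sqrt3/2$; for related systems on $SO(3)$, see \cite{AG,BC}. In \cite{K1} the spherical problem is presented as an intermediate step toward the spatial problem with pitch and yaw constraints. That problem is taken up in \cite{K2}, whose stated objective is a finite set of candidates containing the optimal path for every boundary condition. Nine motion primitives are proposed there, and feasible paths are built from pieces on spheres, cylinders and planes. Necessary conditions and numerical searches for spatial rigid bodies appear in \cite{WB,WL}. To our knowledge, it was not known whether the nine primitives suffice, whether optimal controls can switch infinitely often, or whether a finite list exists.

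The main contribution of this article is to answer these three questions for all values of the two rate bounds. The nine primitives suffice, and every optimal control switches finitely often, but there is no finite list. We also determine the order of the length lost by any bound on the number of arcs, and the asymptotic shape and length of long shortest paths. The bound on switchings uses the quadratic form of Agrachev and Gamkrelidze \cite{AG}, in the spirit of Goh's condition \cite{Goh}, with a multiplier chosen by the penalty method of Arutyunov \cite{Aru}. The shape is found by the classical method of calibrations.

Section 2 describes the model. Section 3 states and proves the main results, and Section 4 illustrates them. Three longer proofs are placed in an appendix.

\section{Mathematical Formulation}
\subsection{Model}
Let $s$ be arc length, $\bX$ the position, and $\mathcal R=[\bT\ \bY\ \bU]\in SO(3)$ the orientation of the vehicle. As in \cite{K2}, the frame is rotation minimizing \cite{Bis}:
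\begin{equation}\label{eq:model}
\bX'=\bT,\qquad \bT'=u_1\bY+u_2\bU,\qquad \bY'=-u_1\bT,\qquad \bU'=-u_2\bT .
\end{equation}
The control $u$ is measurable, with values in $K=[-a_1,a_1]\times[-a_2,a_2]$, where $a_1,a_2>0$. Put $k=\sqrt{a_1^2+a_2^2}$. A \emph{primitive} is an arc on which $u$ is constant and equal to a corner of $K$ (type $\sC$), the midpoint of a side (type $\sG$), or $0$ (type $\sS$). The first two types are circular arcs and the third is a segment. While $u_2$ stays at one of its bounds, the point $\bX+\bU/u_2$ is fixed, and \eqref{eq:model} is the spherical model of \cite{DPR}. The same holds for $u_1$. The system is invariant under the reflections $u_i\mapsto-u_i$ and under reversal of paths.

For vectors in $\mathbb R^2$, write $Jx=(-x_2,x_1)$ and $x\wedge y=x_1y_2-x_2y_1$. We will often describe the orientation relative to a fixed unit vector $\be$. Set
\[
F=\be\cdot\bT,\qquad x=-(\be\cdot\bY,\ \be\cdot\bU),\qquad\text{so that } F^2+|x|^2=1 .
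\]
If $\bT\ne-\be$, let $\mathbf w=(\bT+\be)/(1+F)$. The smallest rotation taking $\bT$ to $\be$ takes $\bY,\bU$ to $\hat\bY=\bY+x_1\mathbf w$ and $\hat\bU=\bU+x_2\mathbf w$. The \emph{roll angle} $\psi$ is the angle of $\hat\bY$ about $\be$. Since $\psi'=\hat\bY'\cdot\hat\bU$, and since $\bT\cdot\hat\bU=x_2$, $\mathbf w\cdot\hat\bU=x_2/(1+F)$ and $\mathbf w'\cdot\hat\bU=u_2/(1+F)$, we have
\begin{equation}\label{eq:x}
x'=Fu,\qquad F'=-x\cdot u,\qquad \psi'=\frac{x\wedge u}{1+F},\qquad \bT=F\be+x_1\hat\bY+x_2\hat\bU .
\end{equation}
Thus a constant control moves $x$ along a straight line. The \emph{excess} of a path is its length minus the $\be$-component of its displacement:
\[
\int(1-F)\,ds=\frac12\int|\bT-\be|^2ds\ \ge\ \frac12\int|x|^2ds .
\]
The part of the displacement orthogonal to $\be$ is called \emph{lateral}.

\subsection{Shortest path problem formulation}
The vehicle starts at $(0,I_3)$ and must reach a configuration $g=(\bX_f,\mathcal R_f)\in SE(3)$. Let $d(g)$ be the least length of a solution of \eqref{eq:model} that does so. Every $g$ is reachable (see Lemma \ref{lem:steer}), and $K$ is compact and convex, so a shortest path exists by Filippov's theorem \cite{AS}. Let $d_n(g)$ be the infimum of the length over concatenations of at most $n$ primitives. A finite list of path types that is sufficient for optimality exists exactly when, for some $n$, every $g$ is reached by a shortest path with at most $n$ primitives.

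Constants implied by $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $a_1,a_2$, unless stated otherwise.

\section{Main Results}
\begin{theorem}\label{th:finite}
Every shortest path is a concatenation of finitely many primitives.
\end{theorem}

\begin{theorem}\label{th:loss}
There is $n_0$ such that, for all $n\ge n_0$ and $L>0$,
\[
\sup_{d(g)\le L}\big(d_n(g)-d(g)\big)\ \asymp\ \min\Big\{\frac{L^3}{n^2},\ \frac1{\sqrt n}\Big\}.
\]
The lower bound remains true if the $n$ arcs may use arbitrary constant controls in $K$. In particular, no finite list of path types suffices, even for arbitrarily short paths.
\end{theorem}

The third theorem concerns targets $(D\be,\mathcal R_f)$ with $D$ large, and it needs two definitions.

An \emph{entry turn} is a path on $[0,\infty)$ that starts with orientation $I_3$ and has least excess. An \emph{exit turn} is a path on $(-\infty,0]$ that ends with orientation $\mathcal R_f$ and has least excess. By Lemma \ref{lem:turn}, each consists of at most three circular arcs and a ray parallel to $\be$. Let $B$ be the sum of their excesses and $\Delta$ the sum of their lateral displacements. Let $\theta\in(-\pi,\pi]$ be the roll angle on the exit ray minus that on the entry ray.

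Next, number the controls so that $a_1\ge a_2$, and put
\[
\begin{array}{llll}
b=R=\dfrac{3a_1a_2}{2k^2}, & & \gamma=\dfrac{3a_1^2a_2^2}{8k^2}, &\quad\text{if } a_1^2<2a_2^2,\\[3mm]
b=\dfrac{a_2}{a_1},\quad R=\Big(\dfrac b2\Big)^{1/3}, & & \gamma=\dfrac{a_2^2(1-R^2)}2, &\quad\text{if } a_1^2\ge2a_2^2 .
\end{array}
\]
Let $\Pi$ be the boundary of $\{(a_1\xi_1,a_2\xi_2):|\xi_1|\le b,\ |\xi_1|+|\xi_2|\le R\}$. It is a rhombus if $a_1^2\le2a_2^2$ and a hexagon otherwise. Let $y_*(t)$ run counterclockwise around $\Pi$ with $y_*'\in\partial K$. Its period is $4R$.

\begin{theorem}\label{th:far}
For almost every $(\be,\mathcal R_f)\in S^2\times SO(3)$, both turns are unique up to translation and $0<|\theta|<\pi$. Whenever this is so, the shortest paths to $(D\be,\mathcal R_f)$ have the following properties as $D\to\infty$.
\begin{enumerate}
\item[(i)] Their length is
\[
D+B+\frac1D\Big(\frac{|\Delta|^2}2+\frac{\theta^2}{4\gamma}\Big)+o\Big(\frac1D\Big).
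\]
\item[(ii)] Let $m=|\theta|/(2\gamma D)$, and let $\pm$ be the sign of $\theta$. There are unit vectors $\be_D\to\be$, relative to which $x$ satisfies the following. For any fixed $W,\eta>0$, and all $s$ outside a set of measure $o(D)$, there is $t_0$ with
\[
|x(s+mt)/m-y_*(t_0\pm t)|<\eta\qquad\text{for } |t|\le W .
\]
\item[(iii)] For large $D$ they contain no straight segment, and they have $N\asymp D^2/|\theta|$ primitives.
\end{enumerate}
\end{theorem}

The proofs proceed as follows.
\begin{itemize}
\item Lemma \ref{lem:pmp} gives a Pontryagin multiplier that also satisfies a second-order condition. Lemma \ref{lem:sphere} deals with the parts of a path that lie on a sphere.
\item Lemma \ref{lem:local} uses the second-order condition to exclude rapid switching, except where the multiplier degenerates. Lemma \ref{lem:core} shows that rapid switching is confined to nearly straight pieces. Theorem \ref{th:finite} follows.
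\item Lemma \ref{lem:steer} changes the roll angle cheaply with many small loops. Lemma \ref{lem:roll} shows that this cannot be done with few arcs. Together with Lemma \ref{lem:core}, they give Theorem \ref{th:loss}.
\item Lemma \ref{lem:turn} determines the turns and Lemma \ref{lem:plane} determines the best loop. These lead to Theorem \ref{th:far}.
\end{itemize}

\subsection{Application of Pontryagin's maximum principle}
Fix a shortest path $g(s)$, $0\le s\le L$. For $v=(v_0,v_1,v_2)$, let $\hat v\in se(3)$ be the body velocity with forward speed $v_0$ and turning rates $v_1,v_2$. Then \eqref{eq:model} reads $g'=g\,\hat v^*$ with $v^*=(1,u)$. Put
\[
\zeta_s(v)=\mathrm{Ad}_{g(s)}\hat v,\qquad \mathcal K=\{v:|v_i|\le a_iv_0,\ i=1,2\}.
\]
Call a bounded measurable function $w(s)$ \emph{two-sided} if, for some $\varepsilon>0$, both $v^*\pm\varepsilon w$ take values in $\mathcal K$. These functions form a linear space.

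\begin{lemma}\label{lem:pmp}
There are $h\ge0$ and a nonzero $\Lambda\in se(3)^*$ with the following properties.
\begin{enumerate}
\item[(i)] For almost every $s$ and all $A\in K$, $\Lambda(\zeta_s(1,A))\le h$, with equality for $A=u(s)$.
\item[(ii)] The quadratic form
\[
Q(w)=\iint_{s<t}\Lambda\big([\zeta_s(w(s)),\zeta_t(w(t))]\big)\,ds\,dt
\]
is not positive definite on any $7$-dimensional space of two-sided functions.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{app:pmp}.\renewcommand{\qedsymbol}{}
\end{proof}

Regard $\Lambda$ as a constant force $\bP$ together with its moment $\bM(s)$ about $\bX(s)$. Then $\bM'=\bP\times\bT$, and $\chi=\bP\cdot\bM$ is constant. Define
\[
f=\bP\cdot\bT,\quad q=(\bP\cdot\bY,\bP\cdot\bU),\quad \mu=\bM\cdot\bT,\quad z=(\bM\cdot\bU,-\bM\cdot\bY),\quad \nu=\sqrt{|\bP|^2+|\bM|^2}.
\]
Then $\Lambda(\zeta_s(1,A))=f+z\cdot A$, and
\begin{gather}
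f'=q\cdot u,\qquad q'=-fu,\qquad \mu'=z\wedge u,\qquad z'=-q+\mu Ju,\label{eq:adj}\\
h=f+z\cdot u=f+a_1|z_1|+a_2|z_2|,\qquad \chi=f\mu+z\wedge q .\label{eq:ham}
\end{gather}
In particular, $u_i=a_i\operatorname{sgn}z_i$ wherever $z_i\ne0$.

We record three consequences. First, the derivative of $f+z\cdot A'$ under the control $A$ is
\begin{equation}\label{eq:omega}
\omega_s(A,A'):=\Lambda\big([\zeta_s(1,A),\zeta_s(1,A')]\big)=q\cdot(A-A')+\mu\,A\wedge A' .
\end{equation}
Second, the identity $(z\wedge q)Ju+(q\cdot u)z=(z\cdot u)q$ gives
\begin{equation}\label{eq:quot}
\Big(\frac zf\Big)'=\frac{-hq+\chi Ju}{f^2}\qquad\text{where } f\neq0 .
\end{equation}
Third, if $u_2$ is constant at a bound, then $z_1''=(f+z_2u_2)u_1-a_2^2z_1$, that is,
\begin{equation}\label{eq:osc}
z_1''=hu_1-k^2z_1 .
\end{equation}
The same holds with the indices exchanged. We will also use an elementary fact:
\begin{itemize}
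\item[$(*)$] If $\varphi$ vanishes at $s_1$ and $s_2$, and $\varphi>0$, $\varphi''+k^2\varphi\ge0$ in between, then $s_2-s_1\ge\pi/k$.
\end{itemize}
To see this, integrate against $\sin(\pi(s-s_1)/(s_2-s_1))$.

The next lemma is a weak form of known results on the sphere \cite{BC,DPR,K1}.

\begin{lemma}\label{lem:sphere}
If $u_1$ or $u_2$ is constant at a bound on an interval $I$, then the shortest path consists of $O(1+|I|)$ primitives on $I$.
\end{lemma}
\begin{proof}
Suppose $u_2$ is constant. On $I$ the position is determined by the orientation, so the subpath is time-optimal for the system on $SO(3)$ with the single control $u_1$. The maximum principle for that system gives a multiplier of its own, with $\bP=0$, $\bM\neq0$ constant, $h=z\cdot u\ge0$ and $z_1u_1=a_1|z_1|$. Equations \eqref{eq:adj} and \eqref{eq:osc} hold for it.

By $(*)$ applied to $|z_1|$, all but two components of $\{z_1\ne0\}$ have length at least $\pi/k$. Each component is a $\sC$ arc. On an interval where $z_1\equiv0$, we get $\mu=0$ from \eqref{eq:adj}. Hence $z_2\ne0$ and $h=z_2u_2\ne0$, and \eqref{eq:osc} gives $u_1=0$. This is a $\sG$ arc.
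\end{proof}

\subsection{Non-optimality of rapid switching}
\begin{lemma}\label{lem:local}
There is $\delta_0>0$ with the following property. Suppose that $\rho=|q(s_0)|+|\mu(s_0)|$ is positive, and let $\delta=\delta_0\rho/\nu(s_0)$. On the window $[s_0-\delta,s_0+\delta]\cap[0,L]$, the path consists of $O(1)$ primitives, none of which is a segment.
\end{lemma}
\begin{proof}
The rectangle $K$ is the disjoint union of four corners, four open sides and its interior. Call the center of the piece containing $u(s)$ the \emph{label} of $s$. If the label is $A$, then $v^*(s)\pm\varepsilon(1,A)\in\mathcal K$ for small $\varepsilon$. If the label is $0$, this holds for every $A\in K$.

For three non-collinear points, the three values of $\omega_{s_0}$ on their pairs determine $(q,\mu)$, by \eqref{eq:omega}. So there is $c_0>0$ such that any three non-collinear labels include a pair with $|\omega_{s_0}(A,A')|\ge c_0\rho$. Call such a pair \emph{active}.

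\emph{Step 1: an active pair cannot alternate many times.} Suppose the window contains sets $E_1<E_2<\dots<E_{28}$ of positive measure, with label $A$ on the odd sets and $A'$ on the even ones, where $(A,A')$ is active. Let $\phi_j$ be the indicator of $E_j$ divided by its measure, and let $\sigma=\operatorname{sgn}\omega_{s_0}(A,A')$. After shrinking the sets, the seven functions
\[
w_j=(\phi_{4j+1}-\phi_{4j+3})(1,A)+\sigma(\phi_{4j+2}-\phi_{4j+4})(1,A'),\qquad 0\le j\le6,
\]
are two-sided. Replacing $\zeta_s$ and $\zeta_t$ by $\zeta_{s_0}$ changes the kernel of $Q$ by $O(\delta\nu(s_0))=O(\delta_0\rho)$. After this replacement, each $w_j$ has the value $2|\omega_{s_0}(A,A')|$. The cross terms vanish, because the supports are ordered and $\int w_j=0$. Hence
\[
Q\Big(\sum t_jw_j\Big)\ge\big(2c_0-O(\delta_0)\big)\rho\sum t_j^2 .
\]
For small $\delta_0$ this contradicts Lemma \ref{lem:pmp}(ii).

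If the label $0$ occurred on a set of positive measure, we could choose all the $E_j$ inside that set and use any active pair. So $u\in\partial K$ almost everywhere in the window.

\emph{Step 2: subdivision.} Call an interval \emph{mixed} if both labels of some active pair occur in it with positive measure. There are finitely many pairs, so by Step 1 any family of disjoint mixed intervals has $O(1)$ members. Starting from the left end of the window, repeatedly remove the longest initial interval that is not mixed. This interval has positive length, since otherwise there would be infinitely many disjoint mixed intervals. The union of two consecutive removed intervals is mixed. So the window splits into $O(1)$ intervals that are not mixed.

\emph{Step 3: an interval $I$ that is not mixed.} The labels occurring in $I$ with positive measure are collinear. If they lie on one side of $K$, Lemma \ref{lem:sphere} applies. Otherwise there are exactly two of them, and no side contains both.

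Near a point where $z\ne0$, one control is constant at a bound, so only one of the two labels can occur. By Lemma \ref{lem:sphere}, $u$ is then equal to a constant label $A$ on each component of $I\cap\{z\ne0\}$. There $\varphi=h-f$ is positive, and $\varphi''+|A|^2\varphi=|A|^2h\ge0$. For small $\delta_0$ we have $|I|<\pi/k$, so by $(*)$ each component reaches an end of $I$.

What remains is an interval on which $z\equiv0$. On it, $\mu$ is constant and $q=\mu Ju$. For small $\delta_0$, the sum $|q|+|\mu|$ does not vanish in the window, so $\mu\neq0$ and $u$ is continuous. Also $q\cdot q'=0$, so $|u|$ is constant. A circle meets $\partial K$ in a finite set. Thus $u$ is constant, and Lemma \ref{lem:sphere} applies once more.
\end{proof}

\begin{lemma}\label{lem:core}
For every shortest path of length $L$ there are a number $\varrho\ge0$ and $O(1+L)$ disjoint closed intervals, called cores, such that:
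\begin{enumerate}
\item[(i)] outside the cores, the path consists of $O(1+L)$ primitives;
\item[(ii)] on the cores, $|\bT-\be|\lesssim\varrho$ and $\be\cdot\bT\ge\frac12$ for a fixed unit vector $\be$;
\item[(iii)] if $\varrho=0$, each core is a segment or a point;
\item[(iv)] if $\varrho>0$, a core $I$ consists of $O(1+|I|/\varrho)$ primitives, and the path contains no segment.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a small $\eta>0$, and call $s$ \emph{axial} if $|z|+|q|+|\mu|\le\eta\nu$ at $s$. A non-axial point has a neighborhood of fixed radius containing $O(1)$ primitives. Indeed, if $|z|\ge\eta\nu/2$, then some $z_i$ keeps its sign on such a neighborhood and Lemma \ref{lem:sphere} applies. Otherwise Lemma \ref{lem:local} applies. So the non-axial points are covered by $O(1+L)$ primitives.

Along a segment we have $z=0$, and $q=\mu=0$ by Lemma \ref{lem:local}. Its points are therefore axial, and $\chi=0$. If there are no axial points, take $\varrho=1$ and no cores.

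Otherwise $\bP\ne0$. Normalize $|\bP|=1$, and put $\be=\bP$, $\varrho=|\chi|$ and $r=k\varrho/h$. Since $h\ge0$, equation \eqref{eq:ham} shows that $f\ge\frac12$ at every axial point. It also gives $\frac12\le h\le2$ and $\varrho\le2\eta$. The function $f$ is $k$-Lipschitz, so only $O(1+L)$ components of $\{f>0\}$ contain axial points. Let $H$ be one of them.

On a subinterval of $H$ where $q_i>r$, the quotient $z_i/f$ is strictly decreasing, by \eqref{eq:quot}. So $u_i$ is first $a_i$ and then $-a_i$, where either phase may be absent. Since $q_i'=-fu_i$, the function $q_i$ first decreases and then increases. It therefore cannot equal $r$ at both ends of the subinterval. The case $q_i<-r$ is symmetric. Hence every component of $H\cap\{|q_i|>r\}$ reaches an end of $H$, and
\[
I=\{s\in H:|q_1|\le r,\ |q_2|\le r\}
\]
is an interval, possibly empty. The nonempty intervals obtained in this way are the cores.

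The set $H\setminus I$ is covered by at most eight intervals on which one control is constant at a bound. Lemma \ref{lem:sphere} now gives (i). Since $f^2+|q|^2=1$ and $r=O(\eta)$, we get (ii) and (iii). On $I$, equation \eqref{eq:ham} bounds first $z$ and then $\mu$. Thus $\nu=O(1)$ and $\varrho\lesssim|q|+|\mu|$ on $I$. Lemma \ref{lem:local} then applies on windows of radius $\gtrsim\varrho$, which gives (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:finite}]
The theorem follows from parts (i), (iii) and (iv) of Lemma \ref{lem:core}.
\end{proof}

\subsection{Non-optimality of paths with boundedly many arcs}
\begin{lemma}\label{lem:steer}
There are $\varepsilon_0,C_0>0$ with the following property. Let two configurations have headings within $\beta$ of $\be$. Let their displacement be $\lambda\be+\Delta$ with $\Delta\perp\be$, and let their roll angles differ by $\theta$ (if $\beta\ge1$, any value of $\theta$ may be used). Suppose that
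\[
0<\varepsilon\le\varepsilon_0,\qquad \delta=\beta^2+\varepsilon^2+|\theta|+|\Delta|,\qquad \lambda\ge C_0\delta/\varepsilon .
\]
Then they are joined by $O(\delta/\varepsilon^2)$ primitives, of total length at most $\lambda+O(\beta^3+\varepsilon\delta)$.
\end{lemma}
\begin{proof}
At each end, turn the heading to $\be$ with two $\sG$ arcs, the first making $x_1=0$ and the second $x_2=0$. These have length $O(\beta)$ and excess $O(\beta^3)$. The lateral displacement and the roll difference still to be produced are $O(\delta)$.

Now let $x$ run around a square with sides parallel to the axes, of side at most $\varepsilon$, and with a vertex at $0$. This takes four $\sG$ arcs. By \eqref{eq:x} and Green's theorem, it changes $\psi$ by $\pm\iint F^{-3}dx_1dx_2$, the integral being over the square. So $O(\delta/\varepsilon^2)$ such loops produce the required roll exactly. Their total length is $O(\delta/\varepsilon)$, and their lateral displacement is $O(\delta)$.

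Next consider a path $\sG\sS\sG$ in the plane of $\bT$ and $\bY$, with opposite turns through an angle $\alpha\le\varepsilon$ and a segment of length $t$. It restores the orientation and shifts the vehicle by $\pm\big(2(1-\cos\alpha)/a_1+t\sin\alpha\big)$ along $\bY$. One such path, and a similar one for $\bU$, correct the lateral displacement in length $O(\delta/\varepsilon)$.

The length used so far is $O(\beta+\delta/\varepsilon)=O(\delta/\varepsilon)$, which is at most $\lambda$ if $C_0$ is large. A segment parallel to $\be$ completes the path. Apart from the turns at the ends, $|x|\lesssim\varepsilon$ on a length $O(\delta/\varepsilon)$, and $x=0$ elsewhere. This gives the bound on the excess.
\end{proof}

The lemma joins any two sufficiently distant configurations. Passing through a distant third configuration shows that every $g$ is reachable, and that $d(g)\le|\bX_f|+O(1)$.

\begin{lemma}\label{lem:roll}
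Let a path consist of $n$ arcs of constant control, with $F\ge\frac12$ and excess $E$. Then its roll angle changes by $O(n^{1/3}E^{2/3})$.
\end{lemma}
\begin{proof}
On one arc, $x$ traverses a straight segment. Let $l$ be its length and $r$ the maximum of $|x|$ on it, so that $l\le2r$. By \eqref{eq:x}, the roll angle changes by $O(rl)$. The excess of the arc is at least $\frac1{2k}\int|x|^2|dx|\gtrsim r^2l$. Since $rl\lesssim(r^2l)^{2/3}$, H\"older's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:loss}]
\emph{Lower bound.} Let $\be=\bT(0)$, $D=\min\{L/2,\sqrt n\}$ and $\theta=\eta D^2/n$, where $\eta$ is a small constant. Let $g$ be the translation by $D\be$ combined with the rotation by $\theta$ about $\be$. Lemma \ref{lem:steer}, with $\beta=0$ and $\varepsilon=2C_0\theta/D$, gives
\[
d(g)\le D+O(\theta^2/D)=D+O(\eta^2D^3/n^2)\le L .
\]
Consider a path to $g$ made of $n$ arcs of constant control. If $F<\frac12$ somewhere, its excess is $\gtrsim1$. Otherwise Lemma \ref{lem:roll} applies. In both cases the excess is
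\[
\gtrsim\theta^{3/2}n^{-1/2}=\eta^{3/2}D^3/n^2 .
\]
For small $\eta$ it follows that $d_n(g)-d(g)\gtrsim D^3/n^2$, as required.

\emph{Upper bound.} Take a shortest path of length $L$, and let $n$ be large. It is enough to find a path with the same ends and $O(n)$ primitives that is longer by $O(\min\{L^3/n^2,n^{-1/2}\})$.

Suppose first that $L\le10\sqrt n$. If $\varrho=0$ in Lemma \ref{lem:core}, no change is needed. Otherwise fix a large constant $n_*$, and give each core $I$ the budget $n_I=n_*+n|I|/L$. The budgets sum to $O(n)$. If $|I|/\varrho\le n_*n_I$, keep the core, which has $O(n_I)$ primitives. If not, put $\varepsilon=|I|/n_I$. Then
\[
n_*\varrho<\varepsilon\le\min\{|I|/n_*,\ L/n\}.
\]
By Lemma \ref{lem:core}(ii) and \eqref{eq:x}, the ends of $I$ satisfy $\beta\lesssim\varrho$, $|\theta|+|\Delta|\lesssim\varrho|I|$ and $|I|/2\le\lambda\le|I|$. So $\delta\lesssim\varepsilon|I|/n_*$, and Lemma \ref{lem:steer} applies when $n_*$ is large. It replaces the core by $O(n_I)$ primitives, at a cost $O(\varepsilon^2|I|)=O(|I|L^2/n^2)$. The total cost is $O(L^3/n^2)$.

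Now suppose that $L>10\sqrt n$, and let $\be=\bX_f/|\bX_f|$. The excess of the path is $O(1)$. So there are $s_1\le\sqrt n$ and $s_2\ge L-\sqrt n$ at which $|\bT-\be|\lesssim n^{-1/4}$. The chord from $\bX(s_1)$ to $\bX(s_2)$ has length at least $7\sqrt n$. By the Cauchy--Schwarz inequality, its direction is within $O(n^{-1/4})$ of $\be$. Apply Lemma \ref{lem:steer} along this chord, with $\beta\lesssim n^{-1/4}$, $\Delta=0$, $|\theta|\le\pi$ and $\varepsilon=C_0/\sqrt n$. This replaces the middle part by $O(n)$ primitives at a cost $O(n^{-1/2})$. The two end parts are shortest paths of length at most $\sqrt n$, and the first case applies to them.
\end{proof}

\subsection{Optimal paths between distant configurations}
\begin{lemma}\label{lem:turn}
Exit turns exist. Each is a ray parallel to $\be$, followed by a path of length $O(1)$ whose type is $\sG\sC\sC$, possibly with some arcs absent. For each $\mathcal R_f$ and almost every $\be$, the exit turn is unique up to translation. By reversal, the same holds for entry turns.
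\end{lemma}
\begin{proof}
See Appendix \ref{app:turn}.\renewcommand{\qedsymbol}{}
\end{proof}

\begin{lemma}\label{lem:plane}
There is a continuous function $\Phi$ on $\mathbb R^2$, with $|\Phi(y)|\lesssim(1+|y|)^3$, such that every Lipschitz curve $y$ with $y'\in K$ has nonnegative \emph{defect}
\[
\mathcal D=\int_{t_1}^{t_2}\Big(\frac{|y|^2}2+\gamma-y_1y_2'\Big)dt-\Phi(y(t_2))+\Phi(y(t_1)).
\]
A curve defined on $\mathbb R$ has zero defect on all intervals if and only if it is a time shift of $y_*$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:plane}.\renewcommand{\qedsymbol}{}
\end{proof}

The area inside $\Pi$ is $a_1a_2(4bR-2b^2)=8\gamma R$. As $y_*$ has zero defect, the integral of $|y_*|^2/2$ over a period is $4\gamma R$.

\begin{proof}[Proof of Theorem \ref{th:far}]
Rotating $\mathcal R_f$ about $\be$ rotates the exit turn and adds the angle of rotation to $\theta$. With Lemma \ref{lem:turn}, this proves the first assertion. By reflection we may assume $\theta>0$. In this proof, terms that tend to zero with $1/D$ may depend on $\be$ and $\mathcal R_f$.

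\emph{Step 1: the ends.} Let $L$ be the length of a shortest path, and let $E(t)$ be its excess on $[t,L-t]$. Then $E(0)=O(1)$ and
\[
-2E'(t)=|\bT(t)-\be|^2+|\bT(L-t)-\be|^2 .
\]
Fix $t_*>1$. For $t\le t_*$, compare the subpath on $[t,L-t]$ with the path of Lemma \ref{lem:steer}, taking for $\varepsilon$ a large multiple of $1/D$. This gives
\[
E\le C_1|E'|^{3/2}+C_2/D,
\]
where $C_2$ depends on $t_*$ but $C_1$ does not. While $E\ge2C_2/D$, the function $E^{1/3}$ therefore decreases at a rate bounded below independently of $t_*$. For a suitable constant $t_*$ we get $E(t_*-1)=O(1/D)$. Hence there is $t\in[t_*-1,t_*]$ at which
\[
E(t)=O(1/D),\qquad |\bT(t)-\be|+|\bT(L-t)-\be|=O(D^{-1/2}).
\]

Cut the path at $t$ and $L-t$. Each end piece can be turned to the heading $\be$ with additional excess $O(D^{-3/2})$. So its excess is at least that of the corresponding turn, minus $O(D^{-3/2})$. On the other hand, joining the two turns by Lemma \ref{lem:steer} shows that $L\le D+B+O(1/D)$. Every limit of the end pieces is thus a turn, and by uniqueness the end pieces converge to the turns.

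Let the middle piece have length $\ell$, and let its chord have length $\lambda$ and direction $\be_D$. Its lateral displacement tends to $-\Delta$. Hence $\be_D=\be+O(1/D)$, and
\begin{equation}\label{eq:split}
L\ge D+B+\frac{|\Delta|^2}{2D}+(\ell-\lambda)-o(1/D).
\end{equation}
Take $x,F,\psi$ relative to $\be_D$ from now on. The middle piece has excess $\ell-\lambda\le E(t)=O(1/D)$. Since $\bT$ is Lipschitz, $\bT-\be_D\to0$ uniformly on it. Its total change of roll $\Theta$ is congruent to $\theta+o(1)$ modulo $2\pi$.

\emph{Step 2: a lower bound.} By \eqref{eq:x}, we have $x'\in K$ and $\psi'=\frac12x\wedge x'+O(|x|^3)$. So $\Theta=\int x_1x_2'\,ds+o(1)$. Apply Lemma \ref{lem:plane} to $y(t)=x(mt)/m$, or to its mirror image if $\Theta<0$, and multiply by $m^3$. The boundary terms become $O(D^{-3/2})$, and we obtain
\begin{equation}\label{eq:lower}
\ell-\lambda\ \ge\ m|\Theta|-\gamma m^2D+m^3\mathcal D-o(1/D).
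\end{equation}
Note that $|\Theta|\ge\theta-o(1)$ and $m\theta-\gamma m^2D=\theta^2/(4\gamma D)$.

\emph{Step 3: a matching path.} Place the two turns at the ends, and use coordinates relative to the chord of the gap between them. Bring $x$ to the polygon $m\Pi$ with two $\sG$ arcs of length $O(1/D)$, and then follow $m\Pi$ counterclockwise using primitives. Up to factors $1+O(m^2)$, one revolution has length $4Rm$, roll $8\gamma Rm^2$ and excess $4\gamma Rm^3$. Its lateral displacement is $O(m^4)$, because $\int x\,ds=0$ by central symmetry and $\psi$ varies by $O(m^2)$.

Fix $\eta\in(0,1)$, and stop after a length $(1-\eta)D+O(1/D)$. The remaining gap has length $\eta D+O(1)$, roll difference $\eta\theta+o(1)$ and lateral displacement $o(1)$. Lemma \ref{lem:steer}, with $\varepsilon=2C_0\theta/D$, closes it with excess $O(\eta/D)$. Since $\eta$ is arbitrary,
\[
L\le D+B+\frac{|\Delta|^2}{2D}+\frac{\theta^2}{4\gamma D}+o(1/D).
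\]
Together with \eqref{eq:split} and \eqref{eq:lower}, this proves (i). It also forces $\Theta\to\theta$, $\ell-\lambda\sim\theta^2/(4\gamma D)$ and $\mathcal D=o(D^2)$.

\emph{Step 4: the shape.} The curve $y$ is defined on an interval of length $\ell/m$, which is of order $D^2$. So its defect per unit time tends to zero. The mean of $|y|^2$ is bounded.

Given $W,\eta$ and a bound $y_0$, there are $W',\eta'>0$ with the following property. If $|y(t)|\le y_0$, and the defect on $[t-W',t+W']$ is less than $\eta'$, then $y$ is within $\eta$ of a time shift of $y_*$ on $[t-W,t+W]$. Otherwise, uniform convergence of a subsequence and weak convergence of its derivatives would give a curve on $\mathbb R$ of zero defect that is not a shift of $y_*$. By Markov's inequality, the two conditions fail for a fraction $O(y_0^{-2})+o(1)$ of the times $t$. This proves (ii).

\emph{Step 5: the number of primitives.} Lemma \ref{lem:roll}, applied to the middle piece, gives $\theta\lesssim N^{1/3}(\theta^2/D)^{2/3}$. Hence $N\gtrsim D^2/\theta$. For large $D$ this excludes $\varrho=0$ in Lemma \ref{lem:core}, so there is no segment.

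By (ii), there are $\gtrsim D/m$ disjoint intervals on which $x/m$ stays close to a full period of $y_*$. Each contains a junction of primitives, and on each $\bT$ varies by $\gtrsim m$, by \eqref{eq:x}. Only $O(D)$ of them can contain an endpoint of a core or a junction outside the cores. So one of them lies inside a core, and Lemma \ref{lem:core}(ii) gives $\varrho\gtrsim m$. Parts (i) and (iv) of that lemma now give $N\lesssim D/m\asymp D^2/\theta$.
\end{proof}

The growth in the number of arcs persists when the roll is not prescribed.

\begin{corollary}\label{cor:free}
Suppose that only positions and headings are prescribed: $(0,\bT_0)$ at the start and $(D\be,\bT_f)$ at the end. For almost every $(\be,\bT_f)$ there is $c>0$ such that, for large $D$, every shortest path has at least $cD^2$ primitives.
\end{corollary}
\begin{proof}
Such a path is shortest between its own end configurations. Since $|\bT'|\le k$, turning from a heading at angle $\alpha\in(0,\pi)$ from $\be$ to the heading $\be$ requires excess at least $(\alpha-\sin\alpha)/k$. Equality holds only for a single $\sC$ arc in the plane of the two headings, and there are four such arcs, one for each corner of $K$.

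Repeat Step 1 above with these arcs as the turns. The middle piece again has excess $O(1/D)$, and every limit of an end piece is one of these arcs. Hence every limit of $\Theta$ modulo $2\pi$ is the angle about $\be$ from $\bT_0$ to $\bT_f$, plus one of finitely many constants. For almost all data, none of these values is zero. Lemma \ref{lem:roll} finishes the proof.
\end{proof}

\section{Results and Conclusions}
The simplest instance already shows how space differs from the plane. Let $a_1=a_2=1$, and let the target lie straight ahead at distance $D$, rolled through an angle $\theta$ with $0<|\theta|<\pi$. Both turns are trivial, $R=3/4$ and $\gamma=3/16$. By Theorem \ref{th:far}, the shortest length is
\[
D+\frac{4\theta^2}{3D}+o\Big(\frac1D\Big).
\]
The heading makes about $D^2/(8|\theta|)$ revolutions around a small square.

The vehicle can roll only by making its heading enclose area. A loop of size $\varepsilon$ produces roll of order $\varepsilon^2$ at an excess of order $\varepsilon^3$. Smaller loops are therefore more efficient, and the only limit on their number is the length available.

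The limiting loop depends on the vehicle. If the ratio of the larger rate bound to the smaller is at most $\sqrt2$, it corresponds to the word $\sC\sC\sC\sC$. Above that ratio it corresponds to $\sC\sC\sG\sC\sC\sG$.

For path planning, Theorem \ref{th:finite} justifies searching over the nine primitives of \cite{K2}. Theorem \ref{th:loss} shows that no fixed list of them is exact. It also gives a substitute: to come within $\epsilon$ of the optimum for all targets, on the order of $\epsilon^{-2}$ arcs are necessary and sufficient. For targets in a fixed ball, the order is $\epsilon^{-1/2}$. We have not estimated the implied constants, and we do not determine which word is optimal for a given nearby target.

\section{Appendix}
\subsection{Proof of Lemma \ref{lem:pmp}}\label{app:pmp}
For a bounded measurable $v:[0,L]\to\mathcal K$, let $g_v$ solve $g_v'=g_v\hat v$ with $g_v(0)=g(0)$. After reparametrization, $g_v$ is an admissible path of length $\ell(v)=\int v_0$. So $v^*$ minimizes $\ell$ subject to
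\[
\Psi(v):=\log\big(g_v(L)g(L)^{-1}\big)=0 .
\]
If $v=v^*+w$, then $\tilde g=g_vg^{-1}$ satisfies $\tilde g'=\tilde g\,\zeta_s(w)$. Hence, at $v^*$,
\[
d\Psi(w)=\int\zeta_s(w)\,ds,\qquad \Lambda\big(d^2\Psi(w,w)\big)=Q(w).
\]

Fix finitely many $\mathcal K$-valued bounded functions $v^j$, and a finite-dimensional normed space $V$ of two-sided functions containing $v^*$. Consider $v=v^*+\sum t_jv^j+w$, where $t_j\ge0$, $w\in V$, and $(t,w)$ lies in a small closed Euclidean ball. These controls are $\mathcal K$-valued. Let $(t,w)_n$ minimize
\[
\ell(v)+n|\Psi(v)|^2+|(t,w)|^4
\]
on this compact set. Any limit point has $\Psi=0$ and $\ell+|(t,w)|^4\le L$, so $(t,w)_n\to0$.

Let $(h_n,\Lambda_n)$ be the unit vector in the direction of $(1,-2n\Psi)$, evaluated at the minimizer. Pass to a subsequence converging to $(h,\Lambda)$. The first-order conditions give, in the limit,
\[
h\,\ell(v^j)\ge\Lambda(d\Psi(v^j)),\qquad h\,\ell(w)=\Lambda(d\Psi(w))\quad\text{for } w\in V .
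\]
The second-order condition at the minimizer gives $\Lambda_n(d^2\Psi(w,w))\le o(1)|w|^2$ for all $w\in V$ in the kernel of $d\Psi$ at that point. This kernel has codimension at most $6$ in $V$. So $Q$ is not positive definite on any $7$-dimensional subspace of $V$.

For each choice of the $v^j$ and $V$, the unit vectors $(h,\Lambda)$ with $h\ge0$ and these properties thus form a nonempty compact set. These sets have the finite intersection property, so one vector works for all choices. For it, (ii) holds. Also $\Lambda(\zeta_s(v))\le hv_0$ for all $v\in\mathcal K$ and all $s$, and taking $w=v^*$ gives equality at $v^*(s)$ almost everywhere. This is (i). If $\Lambda=0$, then $h=0$ as well, which is impossible. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:turn}}\label{app:turn}
\noindent{\bf Existence.} Let $B_1(\be)$ be the infimum of the excess. Two $\sG$ arcs show that $B_1\lesssim|\bT_f-\be|^3$, where $\bT_f$ is the final heading. A minimizer exists by compactness and Fatou's lemma. Its excess $E(s)$ on $(-\infty,s]$ is also minimal, so $E\lesssim|\bT-\be|^3\lesssim(E')^{3/2}$. Hence $E$ vanishes outside an interval of length $O(1)$, and the turn begins with a ray. Every finite subpath is a shortest path, so Theorem \ref{th:finite} applies to it.

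For large constants $\tau$ and $C_1$, the turn minimizes $\int_{-\tau}^0(1-F)\,ds+C_1|\bT(-\tau)-\be|^3$ with free initial configuration. The maximum principle gives \eqref{eq:adj} and \eqref{eq:ham}, with $\bP=\be$, $h=1$, and $\bM=0$ on the ray. Thus $f=F$, $q=-x$, $\chi=0$, and
\begin{equation}\label{eq:turn}
x'=fu,\qquad f'=-x\cdot u,\qquad (z/f)'=x/f^2,\qquad f\mu=z\wedge x .
\end{equation}

\noindent{\bf The first two arcs.} Until $f$ first vanishes, we have $(x_iz_i/f)'=x_i^2/f^2+a_i|z_i|$. So each pair $(x_i,z_i)$ is zero up to some time, and has positive product afterwards. We do not use the ordering of $a_1$ and $a_2$ here. By symmetry, we may therefore assume that the turn uses $u=(a_1,0)$ through an angle $\alpha\le\pi/2$, and that, if $\alpha<\pi/2$ and the turn continues, it next uses $u=(a_1,a_2)$.

Suppose $\alpha=\pi/2$ and the turn continues. For a short time $u$ is constant, with $u_1=a_1$ and $f<0$. Then $x_2u_2\le0$, so $-f'\le a_1|x|$. By reflection we may take $x_2\ge0$. The point $(f,x)$ so reached, which is near $(0,1,0)$, is also reached by a $\sG$ arc of angle $\arcsin(x_1-a_1x_2/a_2)<\pi/2$ followed by the control $(a_1,a_2)$. Along this last arc $x_2$ is small and positive, so $-f'=a_1x_1+a_2x_2>a_1|x|$. The excess equals $\int(1-f)\,|df|/|f'|$, and $|x|=\sqrt{1-f^2}$. The second path therefore has smaller excess. After a rotation about $\be$ it ends with the same orientation, which is a contradiction.

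\noindent{\bf The third arc.} Let $\alpha<\pi/2$ and $r=a_1/k$. At time $t$ from the start of the $\sC$ arc, equations \eqref{eq:turn}, \eqref{eq:osc} and \eqref{eq:ham} give
\begin{gather*}
f=\cos\alpha\cos kt-r\sin\alpha\sin kt,\qquad a_2z_2=(1-r^2)(1-\cos kt),\\
a_1z_1=r^2+(1-r^2-\cos\alpha)\cos kt+r\sin\alpha\sin kt .
\end{gather*}
Both $x_1$ and $x_2$ are positive until $x_2$ returns to zero. This happens at the time $t_1\le\pi/k$ given by $\cot(kt_1/2)=r\tan\alpha$, and then $z_2>0$.

Suppose $z_1$ vanishes first, at a time $t<t_1$. The formula for $z_1$ forces $kt>\pi/2$ and $\cos\alpha\le1-r^2$. Since $kt_1>\pi/2$, we also have $r\sin\alpha<\cos\alpha$. Hence
\[
(1-r^2-\cos\alpha)^2+r^2\sin^2\alpha<(1-r^2)^2-2\cos\alpha\,(1-r^2-\cos\alpha)\le(1-r^2)^2 ,
\]
and the sinusoid representing $a_1z_1$ is everywhere less than $1$. At the zero of $z_1$ we have $f\mu=-z_2x_1\ne0$ and $z_1'=x_1/f$. So $f<0$, and $u$ switches to $(-a_1,a_2)$.

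This control persists until $x_2=0$ or the turn ends. Indeed, as long as $z_2>0$, $f<0$ and $x_2>0$, the following hold.
\begin{itemize}
\item By \eqref{eq:turn}, $x_1$ and $z_1/f$ increase, so $z_1<0$.
\item By \eqref{eq:osc}, $a_1|z_1|$ is the sinusoid above, reflected in time. So $a_2z_2=1-f-a_1|z_1|$ stays bounded away from zero.
\item The product $f\mu=z\wedge x\le-z_2x_1$ stays bounded away from zero, so $f$ cannot vanish.
\end{itemize}

In all cases, then, $z_2>0$ when $x_2$ returns to zero. The turn cannot continue past that time. If it did, reflecting its earlier part by $u_2\mapsto-u_2$, and rotating that part about $\be$, would give a second exit turn. This turn would have the same later control and the opposite sign of $z_2$, which contradicts $u_2=a_2\operatorname{sgn}z_2$. This proves the statement about types.

\noindent{\bf Uniqueness.} Let $\mathbf V$ be the displacement of an exit turn on $[-\tau,0]$. Using this piece as part of a competitor for another direction $\be'$ gives
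\[
B_1(\be')\le B_1(\be)-(\be'-\be)\cdot\mathbf V+O(|\be'-\be|^3).
\]
So $B_1$ is Lipschitz on $S^2$, and hence differentiable almost everywhere. At a point of differentiability, all exit turns have the same lateral displacement. They therefore have the same final moment $\bM=\be\times\mathbf V$.

Assume also that $x_1x_2\ne0$ at the final time, which excludes only two great circles. Then $x_1x_2\ne0$ back to the start of the first $\sC$ arc. Where $x_1x_2\neq0$ we have $f<1$, so $z\ne0$. At a zero of $z_i$ in this region, \eqref{eq:turn} gives $f\ne0$ and $z_i'=x_i/f\neq0$. So the final data determine the control backward in time, until $x_1x_2=0$. The value of $x$ at that time determines the $\sG$ arc. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:plane}}\label{app:plane}
Use the coordinates $\xi_i=y_i/a_i$, so that $|\xi_i'|\le1$. Put $\kappa=a_1a_2$ and $w=\gamma+(a_1^2\xi_1^2+a_2^2\xi_2^2)/2$. We construct a locally Lipschitz function $\Phi$, odd in each variable. Define
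\[
Z_1=\partial_2\Phi+\kappa\xi_1,\qquad Z_2=-\partial_1\Phi,\qquad \Sigma=w-|Z_1|-|Z_2| .
\]
Where $\Phi$ is smooth, the integrand of the defect is $w-Z_1\xi_2'+Z_2\xi_1'\ge\Sigma$. If $\Sigma\ge0$ almost everywhere, mollifying $\Phi$ shows that $\mathcal D\ge0$ for every curve. For the same reason, a curve of zero defect avoids every point near which $\Sigma$ has a positive lower bound. By symmetry, with time reversed for a single reflection, it is enough to work in the quadrant $\xi_1,\xi_2\ge0$. Write $\sigma=\xi_1+\xi_2$.

In both cases below, the formulas give $Z_1+Z_2=w$ on the slanted side of $\Pi$, and $Z_1=w$ on the vertical side if there is one. So $y_*$ has zero defect. A curve on $\Pi$ whose velocity is $c$ times that of $y_*$, with $|c|\le1$, has defect rate $(1-c)w$. It has zero defect only if it is a time shift of $y_*$. It remains to check that $\Sigma\ge0$ and that curves of zero defect stay on $\Pi$.

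\medskip
\noindent{\bf Case 1: $a_1^2<2a_2^2$.} Let $p_1=(2a_1^2-a_2^2)/6$ and $p_2=(2a_2^2-a_1^2)/6$. Both are positive. With $p=p_1+p_2$ we have $\kappa=4pR$ and $\gamma=pR^2$. Take
\[
\Phi=\xi_1\xi_2\,(p_1\xi_1-p_2\xi_2-\kappa/2).
\]
Then $Z_1=\xi_1(\kappa/2+p_1\xi_1-2p_2\xi_2)$ and $Z_2=\xi_2(\kappa/2-2p_1\xi_1+p_2\xi_2)$. Expanding,
\begin{align*}
w-Z_1-Z_2&=p(\sigma-R)^2,\\
w-Z_1+Z_2&=p_1(\xi_2-\xi_1+R)^2+p_2\big[(\sigma-R)^2+4R\xi_2+2\xi_2^2\big],\\
w+Z_1-Z_2&=p_2(\xi_1-\xi_2+R)^2+p_1\big[(\sigma-R)^2+4R\xi_1+2\xi_1^2\big],\\
w+Z_1+Z_2&=2w-p(\sigma-R)^2\ \ge\ p(\sigma-R)^2 .
\end{align*}
The last inequality uses $w\ge p(R^2+\xi_1^2+\xi_2^2)\ge p(\sigma-R)^2+pR^2-2p\xi_1\xi_2+p(2R\sigma-R^2)$ when $\sigma\le 2R$; for general $\sigma$ we use only the weaker bound $2w\ge p(2R^2+\sigma^2)$, which gives $w+Z_1+Z_2\ge pR^2$. In every case, each of the four expressions is bounded below by a continuous function that is positive off $\sigma=R$. So $\Sigma\ge0$, and $\Sigma>0$ off $\Pi$.

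\medskip
\noindent{\bf Case 2: $a_1^2\ge2a_2^2$.} Dividing $w$, $\kappa$ and $\Phi$ by $a_1^2$, we may assume $a_1=1$ and $\kappa=b$. We have $b=2R^3\le R$ and $R^2\le\frac12$. Put
\[
\Gamma(t)=\frac{b^2}6(t^3-3R^2t),\qquad v=\max\{1-\xi_1/b,\ 0\}.
\]
Then $\Gamma(R)=-b^3/6$ and $w=\frac12(b-\xi_1)^2+b\xi_1+\Gamma'(\xi_2)$. Define
\[
\Phi=\begin{cases}
\Gamma(\xi_2)-v^3\,\Gamma(\tau),\quad \tau=\dfrac{R\xi_2}{R-\xi_1}, &\text{inside }\Pi,\\[2mm]
\min\{\Phi_0,0\},\quad \Phi_0=\Gamma(\xi_2)-v^3\,\Gamma(R), &\text{outside }\Pi .
\end{cases}
\]
Outside $\Pi$ with $0<\xi_2\le R$, we have $v<\xi_2/R$. By convexity, $\Gamma(\xi_2)\le(\xi_2/R)\Gamma(R)<v^3\Gamma(R)$, so $\Phi_0<0$ there. It follows that $\Phi$ is continuous across $\Pi$. It vanishes on both axes.

\emph{Inside $\Pi$.} Here $0\le\tau\le R$. Let $l=(b-\xi_1)/(R-\xi_1)\in[0,1]$. Differentiation gives
\[
Z_2=\tfrac12bv^2\tau\big[2R^2+(1-l)(R^2-\tau^2)\big]\ge0,\qquad
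Z_1=b\xi_1+\Gamma'(\xi_2)-\frac{v^3R}{R-\xi_1}\Gamma'(\tau).
\]
Using $\Gamma'(\tau)\le0$, $\tau-\xi_2=\tau\xi_1/R$, $1-v^3\le3\xi_1/b$ and $b\le R$, we obtain
\[
Z_1\ge b\xi_1-\tfrac12b^2(\tau^2-\xi_2^2)-\tfrac12b^2(1-v^3)(R^2-\tau^2)
\ge b\xi_1\big[1-\tau^2-\tfrac32(R^2-\tau^2)\big]\ge0 .
\]
Therefore
\[
\Sigma=w-Z_1-Z_2=\tfrac12bv^2(R-\tau)^2\big[2R+\tau-l(R+\tau)\big],
\]
which is positive in the interior of the polygon.

\emph{Outside $\Pi$.} Where $\Phi=0$ we have $\xi_2>R$, and $\Sigma\ge\Gamma'(\xi_2)>0$. Where $\Phi=\Phi_0$ we have $Z_2=b^2v^2/2$ and $Z_1=b\xi_1+\Gamma'(\xi_2)$. If $\xi_1\ge b$, then $Z_1\ge b^2(1-R^2/2)$. If $\sigma\ge R$, then $Z_1\ge b\xi_1(1-bR)$. So $Z_1>0$ for $\xi_1>0$, and $\Sigma=\frac12\max\{\xi_1-b,0\}^2\ge0$.

It follows that a curve of zero defect can leave $\Pi$, in this quadrant, only within the set $\{\xi_1>0,\ \xi_2>0,\ \sigma>R\}$. On this set the integrand of the defect is locally at least a positive multiple of $1-\xi_2'$. So the curve has $\xi_2'=1$ there, and $\sigma$ does not decrease. Eventually it reaches either the axis $\xi_1=0$ with $\xi_2>R$, or the region $\xi_2>\sqrt3R$. Near such points $\Phi=0$ and $\Sigma$ has a positive lower bound, which is a contradiction. \hfill$\blacksquare$

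\end{document}
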